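\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cx}{{\cal X}}
\newcommand{\ct}{{\cal T}}
\newcommand{\cl}{{\cal L}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bW}{{\bf W}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Large-scale parallel server system with monotone job placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a system of $n$ parallel servers in which each job selects a few servers at random and adds work to them according to a monotone, shift-invariant rule. The rule need not conserve work or favor lightly loaded servers, and job sizes need only have a finite mean. We prove that there is a critical arrival rate per server. Below it, large systems are stable and their steady-state workloads are asymptotically independent. Above it, large systems are unstable.

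For any mixture of least-load, water-filling and cancel-on-completion jobs, the limiting load tends to $1$ at the critical rate. Asymptotic independence therefore holds for the full range of loads, which answers a question of Stolyar. For the model of Shneer and Stolyar we also obtain an explicit bound of order $1/n$ on the mean-square error of the mean-field approximation.
\end{abstract}

\section{Introduction}

This paper is about the steady state of a large parallel server system. There are $n$ servers of unit speed, and jobs arrive as a Poisson process of rate $\lambda n$. A job selects $d$ servers at random and increases their workloads according to a {\em placement rule}. Shneer and Stolyar \cite{SS} considered multi-component jobs with two such rules, {\em least-load} and {\em water-filling}. They proved that, at any sub-critical load, the stationary workloads of a fixed set of servers become independent as $n\to\infty$. Their proof rests on three properties: monotonicity, work conservation, and a preference of new work for servers with low workloads.

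We show that, for shift-invariant rules, the first property is enough. Our {\bf main results} are the following.
\begin{itemize}
\item Every monotone shift-invariant rule has a {\bf sharp threshold} $\lambda_c$. For $\lambda<\lambda_c$, large systems are stable and the {\bf steady-state asymptotic independence} holds. For $\lambda>\lambda_c$, large systems are unstable (Theorem~\ref{thm-main}, Corollary~\ref{cor-main}).
\item For least-load, water-filling and cancel-on-completion (c.o.c.) jobs, in any mixture and with any exchangeable component sizes of finite mean, the rates $\lambda<\lambda_c$ produce {\bf every load in $(0,1)$} (Theorem~\ref{thm-frl}). For c.o.c. jobs this was stated as an open problem in \cite{St22}.
\item In the model of \cite{SS}, the convergence has an {\bf explicit rate}, of optimal order in $n$ (Theorem~\ref{thm-rate}).
\end{itemize}

Without work conservation the load is not known in advance, so it cannot be used to identify the limit. Our substitute is a study of the most loaded servers. They seldom meet each other in a selection set, and below the threshold they receive work at a rate less than $1$. This leads to a comparison principle for the fixed point equation. It also shows that the fixed point changes little when a small fraction of the workloads is made infinite. The perturbed fixed point then serves as a barrier in a Lyapunov argument for finite $n$. Above the threshold we use a mirror argument, with a barrier built from a traveling wave.

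Sections~\ref{sec-discussion} and \ref{sec-prev} discuss the results and earlier work. Section~\ref{sec-notation} fixes notation, and Section~\ref{sec-model} gives the model and the formal statements. Sections~\ref{sec-general}--\ref{sec-fp} develop the tools. The three theorems are proved in Sections~\ref{sec-proof-main}--\ref{sec-proof-rate}.

\section{Discussion of the model and main results}
\label{sec-discussion}

Least-load jobs describe cancel-on-start redundancy. Water-filling jobs describe divisible work, and also c.o.c. redundancy with i.i.d. exponential components; see \cite{SS}. With other size distributions, the mean work brought by a c.o.c. job generally depends on the system state. Theorem~\ref{thm-main} covers all these cases together. It also covers, for example, non-exchangeable component sizes and cancellations that take effect after a delay.

The theorem even applies to the rule that sends each job to the {\em most} loaded of $d\ge2$ servers. For this rule the limiting load cannot exceed $1/d$, by Lemma~\ref{lem-fp-basic} below. So some preference for low workloads is needed in Theorem~\ref{thm-frl}, although none is needed for asymptotic independence.

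We make no claim about stability at $\lambda=\lambda_c$. The error bound of Theorem~\ref{thm-rate} is proved for least-load and water-filling jobs only, and its constant grows with the workload level.

\section{Previous work}
\label{sec-prev}

Steady-state asymptotic independence for power-of-$d$ routing goes back to \cite{VDK,BLP}. For redundancy models it was used as a conjecture in \cite{Gardner,HBV}, and it was proved for least-load and water-filling jobs in \cite{SS}.

The closest later works are two papers by Stolyar on the c.o.c. model. Paper \cite{St22} proves asymptotic independence for the full range of loads under a uniqueness condition on mean-field fixed points. It verifies this condition for i.i.d. components with increasing hazard rate (IHR), and asks whether the full-range property can ever fail.

Paper \cite{St25} assumes finite second moments and some non-degeneracy, and takes the server speed $v$ as the parameter. It identifies an interval $[v_{min},v_{max}]$ of traveling wave speeds, and proves uniqueness of the fixed point and asymptotic independence for $v>v_{max}$. As $v\downarrow v_{max}$, the load tends to some $\bar\rho\le1$. The velocity $v_n$ of the $n$-particle system without a boundary is shown to have its limit points in $[v_{min},v_{max}]$. The equality $\bar\rho=1$ and the convergence of $v_n$ are obtained under additional conditions, which hold for i.i.d. IHR components. We prove both without such conditions and with first moments only (Theorem~\ref{thm-frl}, Corollary~\ref{cor-speed}).

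Steady-state convergence rates are known for queue-length models with exponential service \cite{Ying,Gast}, and \cite{FJL} gives correlation estimates for power-of-$d$ systems. We know of no earlier steady-state rate for the model of \cite{SS} that is valid for general job sizes and all loads.

Several of our tools are borrowed. The coupling by ranks and the use of infinite workloads come from \cite{SS}, and the proof of Theorem~\ref{thm-frl} extends its comparison between servers with finite and infinite workloads. Fixed point equations of our kind appear in \cite{HBV,St22}. Traveling waves arise as limits of fixed points in \cite{St25}. The finite-interval argument follows \cite{GM,BLP,SS}. We also use the sliding method \cite{BN}, the construction of Loynes \cite{Loynes}, the variational formula for a tail average \cite{RU}, and Kruzhkov's entropies \cite{Kr} adapted to a family of stationary solutions, as in \cite{AP}. No theorem of \cite{SS,St22,St25} is used in the proofs.

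\section{Basic notation}
\label{sec-notation}

We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum, $a^+=a\vee0$, $\bI$ for an indicator, and $\|\cdot\|$ for the sup-norm. For $\bw=(w_1,\ldots,w_d)$, the ordered coordinates are $w_{(1)}\le\dots\le w_{(d)}$. Inequalities between vectors, and operations such as $\bw+c$ and $\bw\wedge c$, are coordinate-wise. The $i$-th unit vector is ${\bf e}_i$. A prime on a function denotes its derivative in the workload variable. Relations involving derivatives are meant almost everywhere (a.e.).

Let $\cx$ be the set of non-increasing right-continuous functions $x=(x_w,\ w\ge0)$ with values in $[0,1]$. We identify $x$ with the law on $[0,\infty]$ that gives mass $x_w$ to $(w,\infty]$, and we set $x_w=1$ for $w<0$. We call $x$ {\em proper} if $x_\infty\doteq\lim_{w\to\infty}x_w=0$.

\section{Formal model and main results}
\label{sec-model}

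\subsection{Model}

Each of $n\ge d$ servers reduces its workload at rate $1$ while the workload is positive. Jobs arrive as a Poisson process of rate $\lambda n$. A job selects a uniformly random ordered $d$-tuple of distinct servers. It carries an independent copy of a pair $(\Phi,\zeta)$, where $\Phi:\R^d\to\R^d$ is a random, jointly measurable map and $\zeta\ge0$. The selected workloads $\bw$ (the {\em inputs}) are replaced by $\Phi(\bw)$ (the {\em outputs}). Throughout the paper we assume:
\begin{itemize}
\item[(A1)] $w_i\le\Phi_i(\bw)\le w_i+\zeta$ for all $i$ and $\bw$, and $\E\zeta<\infty$;
\item[(A2)] $\Phi(\bw+c)=\Phi(\bw)+c$ for all $c\in\R$;
\item[(A3)] each ordered output $\Phi_{(l)}(\bw)$ is non-decreasing in $\bw$;
\item[(A4)] $s_{min}\doteq\inf_{\bw}\E\sum_i(\Phi_i(\bw)-w_i)>0$.
\end{itemize}

Job classes are included in this description. With probability $\pi_j$ the job is of class $j$, and then it changes only its first $d_j\le d$ inputs. Condition (A3) says that the number of outputs above any level is monotone in $\bw$, so it can be checked class by class.

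A class is {\em standard} if it has parameters $1\le k_j\le d_j$, exchangeable component sizes $\xi_1,\xi_2,\ldots\ge0$ with finite mean, and one of the following three types. Ties are broken by position in the tuple, and $\zeta=\sum_i\xi_i$.

{\em Least-load.} There are $k_j$ components, and $\xi_l$ is added to the $l$-th smallest of the $d_j$ inputs.

{\em Water-filling.} There are $k_j$ components, and at first all $d_j$ servers are active. At step $l=1,\ldots,k_j$, let $L$ be the largest number with $\sum(L-w_i)^+=\xi_l$, where the sum is over the current workloads of the active servers. Each active $w_i$ becomes $w_i\vee L$, and then one active server at level $L$ becomes inactive.

{\em Cancel-on-completion.} There are $d_j$ components, and $\Phi_i(\bw)=w_i\vee((w_i+\xi_i)\wedge L)$, where $L$ is the $k_j$-th smallest of $w_1+\xi_1,\ldots,w_{d_j}+\xi_{d_j}$.

The first two types are those of \cite{SS}, and the third is that of \cite{St22,St25}. Conditions (A1) and (A2) are clear. Condition (A3) holds because, up to the order of the outputs, each rule is a composition of sorting and coordinate-wise monotone maps. Condition (A4) holds if there is a class of the first two types with $\E\xi_1>0$. It also holds if there is a c.o.c. class with $\E\xi_{(k_j)}>0$, since the least loaded server $i$ then receives at least $\xi_i\wedge\xi_{(k_j)}$. Otherwise the empty system stays empty.

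\subsection{Asymptotic regime. Mean-field scaled process}

We fix $\lambda>0$ and the rule, and let $n\to\infty$. Let $W_i^n(t)$ be the workload of server $i$, and put
$$x^n_w(t)=\frac1n\sum_i\bI\{W_i^n(t)>w\}.$$
The system is {\em stable} if the empty state is reached a.s. from every state and has a finite mean return time. In that case $x^n(\infty)$ and $W^n_i(\infty)$ denote the stationary values.

For $x\in\cx$, let $\bW=(W_1,\ldots,W_d)$ be i.i.d. with law $x$ and independent of $(\Phi,\zeta)$. (Infinite inputs are treated in Section~\ref{sec-general}.) The number of upcrossings of level $w$, and its mean, are
$$D_w=\sum_l\bI\{W_{(l)}\le w<\Phi_{(l)}(\bW)\},\qquad H_w(x)=\E D_w .$$
An element $x\in\cx$ is a {\em $\lambda$-fixed point} if it is absolutely continuous on $[0,\infty)$ and satisfies there
\begin{equation}\label{eq-fp}
-x'_w=\lambda H_w(x).
\end{equation}
It is a {\em $\lambda$-subsolution} if the same holds with $\le$ in \eqref{eq-fp}. In both cases $x$ is Lipschitz with constant $\alpha\doteq\lambda d$.

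\subsection{Main results}

\begin{thm}\label{thm-main}
Assume (A1)--(A4). There exists $\lambda_c\in(0,\infty)$ with the following properties.

(i) If $\lambda<\lambda_c$, there is exactly one proper $\lambda$-fixed point $x^\lambda$. It is Lipschitz and strictly decreasing in $w$, and it is continuous in $\lambda$ in the sup-norm. The system is stable for all large $n$, and
$$\|x^n(\infty)-x^\lambda\|\to0\quad\mbox{in probability}.$$

(ii) If $\lambda>\lambda_c$, the system is unstable for all large $n$.
\end{thm}

\begin{cor}[Steady-state asymptotic independence]\label{cor-main}
Let $\lambda<\lambda_c$ and $m\ge1$. Then $(W^n_1(\infty),\ldots,W^n_m(\infty))$ converges in law to a vector of i.i.d. variables with law $x^\lambda$.
\end{cor}

Indeed, by symmetry this vector is distributed as a sample of size $m$ drawn without replacement from $x^n(\infty)$.

\begin{cor}\label{cor-speed}
Take $\lambda=1$, switch off the service, and start from the empty state. Then $v_n=\lim_{t\to\infty}t^{-1}\E\max_iW_i^n(t)$ exists, and $v_n\to1/\lambda_c$ as $n\to\infty$.
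\end{cor}

Whenever the differences between the workloads remain tight in time, $v_n$ is the common velocity of all the workloads, which is the quantity studied in \cite{St25}.

\begin{thm}\label{thm-frl}
Suppose there are finitely many classes, all standard. Then the limiting load $x^\lambda_0$ is a continuous, strictly increasing function of $\lambda$ that maps $(0,\lambda_c)$ onto $(0,1)$.
\end{thm}

If all classes are of least-load or water-filling type, a job brings the same mean work $s$ for all inputs. Then \eqref{eq-fp} gives $x_0^\lambda=\lambda s$. Hence $\lambda_c=1/s$, and we recover the main theorem of \cite{SS}. In this case we can say more.

\begin{thm}\label{thm-rate}
Suppose there are finitely many classes, all of least-load or water-filling type, and $\rho=\lambda s<1$. For every $n$ at which the system is stable, and every $w\ge0$,
\begin{equation}\label{eq-rate}
\E\,(x^n_w(\infty)-x^\lambda_w)^2\le\frac{2\rho d^2e^{2\lambda dw}}{n}.
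\end{equation}
Consequently, for $m\le n$ and $w_1,\ldots,w_m\in[0,w]$,
\begin{equation}\label{eq-rate2}
\Big|\pr\{W^n_i(\infty)>w_i,\ i\le m\}-\prod_{i\le m}\pr\{W^n_i(\infty)>w_i\}\Big|
\le\binom m2\frac{1+2\rho d^2e^{2\lambda dw}}{n}.
\end{equation}
\end{thm}

The order $1/n$ in \eqref{eq-rate} cannot be improved in general: for $d=1$ the left side equals $x^\lambda_w(1-x^\lambda_w)/n$.

Theorem~\ref{thm-main} extends to class arrival rates that depend on $n$ and converge to positive limits, as in \cite{SS}. For large $n$ such a system lies between the systems with rates $(1\pm\epsilon)\lambda$, by Lemma~\ref{lem-monotone} below, and $x^\lambda$ is continuous in $\lambda$.

\section{More general systems}
\label{sec-general}

\subsection{Infinite workloads. The free system}

By (A1),
\begin{equation}\label{eq-sorted}
w_{(l)}\le\Phi_{(l)}(\bw)\le w_{(l)}+\zeta .
\end{equation}
We call $\Phi_{(l)}(\bw)-w_{(l)}$ the {\em increment} of the input of rank $l$. By (A2) and (A3), each $\Phi_{(l)}$ is $1$-Lipschitz in the sup-norm (cf. \cite{CT}).

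We extend $\Phi_{(l)}$ to $(-\infty,\infty]^d$ as $\lim_{c\to\infty}\Phi_{(l)}(\bw\wedge c)$, and to $[-\infty,\infty)^d$ as $\lim_{c\to-\infty}\Phi_{(l)}(\bw\vee c)$. Both extensions are monotone, commute with shifts, and satisfy \eqref{eq-sorted}. They are also continuous. For the first one, if $\bw^k\to\bw$, then for any $c$ and $\eta>0$ we eventually have $\bw\wedge c-\eta\le\bw^k\le\bw+\eta$. The second is symmetric.

The {\em free system} has no boundary at $0$. Its workloads take values in $[-\infty,\infty)$ and always decrease at rate $1$ between jobs. A job moves its input of rank $l$ to $\Phi_{(l)}$. A {\em free state} is a law on $[-\infty,\infty)$, described by its tail function $(x_w,\ w\in\R)$. Thus $x_\infty=0$, and $1-x_{-\infty}$ is the mass at $-\infty$. {\em Free fixed points} and {\em free subsolutions} are defined as in \eqref{eq-fp}, on the whole line.

\subsection{Monotonicity}

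We construct the process of ordered workloads by letting each job select a tuple of {\em ranks}. This does not change its law.

\begin{lem}\label{lem-monotone}
Let two systems be driven by the same jobs, and let $b\ge0$. If the ordered workloads satisfy $W(0)\le\hat W(0)+b$, then $W(t)\le\hat W(t)+b$ for all $t$. This remains true if the first system is free, if both are free, or if the second receives extra jobs.
\end{lem}

{\em Proof.} Service preserves the inequality. The inequality says that, for each $w$, the first system has no more workloads above $w+b$ than the second has above $w$. After a job this is true among the unselected ranks, and it is true among the selected ranks by (A2) and (A3). Extra jobs only increase workloads. $\Box$

\section{Some auxiliary facts}
\label{sec-aux}

The tail function of a uniformly chosen output is
$$Q_w(x)\doteq\frac1d\sum_l\pr\{\Phi_{(l)}(\bW)>w\}=x_w+\frac1dH_w(x).$$
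By \eqref{eq-sorted}, $Q_\infty(x)=x_\infty$. Put $\chi=\Phi_{(d)}({\bf 0})$. By (A4), we can fix $h>0$ with $p_0\doteq\pr\{\chi\ge h\}>0$.

\begin{lem}\label{lem-flux}
The following hold in $\cx$, and also for free states.

(i) $Q_w(x)-Q_w(y)\le d\,\|(x-y)^+\|$. In particular, $Q$ is monotone.

(ii) If $x\le y$ and $x_w=y_w$, then $H_w(x)\le H_w(y)$.

(iii) If $x^k\to x$ weakly, then $H_w(x^k)\to H_w(x)$ for a.e. $w$.

(iv) $H_w(x)\ge p_0(x_{w-h}-x_w)^d$.
\end{lem}

{\em Proof.} As a function of one input, $\bI\{\Phi_{(l)}>w\}$ is constant or is the indicator of an open upper half-line. Changing the laws of the inputs one at a time gives (i), and (ii) follows. Part (iii) follows from the continuity of $\Phi_{(l)}$. For (iv), if all inputs lie in $(w-h,w]$ and $\chi\ge h$, then $\Phi_{(d)}(\bW)\ge W_{(1)}+\chi>w$. $\Box$

Two consequences will be used repeatedly.

First, let $x$ and $y$ be Lipschitz, and let $z=x\vee y$. At a.e. $w$ with $z_w=y_w$ we have $z'_w=y'_w$, and $H_w(z)\ge H_w(y)$ by (ii). Hence $z$ is a subsolution provided each of $x,y$ satisfies the subsolution inequality where it equals $z$.

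Second, if $v$ is a finite point in the support of a fixed point $x$, then by (iv) $x$ has positive density on $(v,v+h)$. Repeating this, we see that $x$ is strictly decreasing on $[v,\infty)$.

\medskip
We next consider a server that is far ahead of the other selected servers. For $K\ge0$, let
$$J_i(K)=\Phi_{(d)}(K{\bf e}_i)-K\in[0,\zeta].$$
By (A2) and (A3), $J_i(K)$ decreases to a limit $J_i=J_i(\infty)$. Moreover, if input $i$ exceeds all the others by at least $K$, then the increment of the top input lies in $[J_i,J_i(K)]$. Put
$$\kappa(K)=\sum_i\E J_i(K),\qquad\kappa=\sum_i\E J_i=\lim_{K\to\infty}\kappa(K).$$

For proper $x$, the mean work placed above level $w$ is
$$\Psi_w(x)\doteq\int_w^\infty H_v(x)\,dv=\E\sum_l\big[(\Phi_{(l)}(\bW)-w)^+-(W_{(l)}-w)^+\big].$$
For a proper or free state $\bar x$, let $\bar W$ be the maximum of $d$ i.i.d. variables with law $\bar x$, independent of $(\Phi,\zeta)$, and set
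$$\hat\kappa_w(\bar x)=\sum_i\E\big[J_i(w-\bar W)\,\bI\{\bar W+\zeta\le w\}+2d\zeta\,\bI\{\bar W+\zeta>w\}\big].$$
By dominated convergence, $\hat\kappa_w(\bar x)\to\kappa$ as $w\to\infty$.

\begin{lem}\label{lem-psi}
If $x\le z\le\bar x$ are proper elements of $\cx$, then
$$\Psi_w(z)-\Psi_w(x)\le\hat\kappa_w(\bar x)\,\|z-x\|.$$
\end{lem}

{\em Proof.} Change the input laws from $x$ to $z$ one at a time. At step $i$, condition on $(\Phi,\zeta)$ and on the other inputs. Let $V$ be their maximum ($V=0$ if $d=1$). Let $\psi(u)$ be the work placed above $w$ when input $i$ equals $u$. The conditional mean changes by
$$\int_0^\infty(z_u-x_u)\psi'(u)\,du\le\|z-x\|\int_0^\infty(\psi'(u))^+du.$$

The $l$-th term of $\psi$ takes values in $[0,\zeta]$. As a function of $u$, $(W_{(l)}-w)^+$ has slope $1$ on one interval and slope $0$ elsewhere, while $(\Phi_{(l)}-w)^+$ has slope in $[0,1]$. So the term is non-decreasing, then non-increasing, then non-decreasing. Therefore $\int(\psi')^+\le2d\zeta$.

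If $V+\zeta\le w$, only the term $l=d$ can be nonzero, and $\psi(u)=(\Phi_{(d)}-w)^+-(u-w)^+$. This is non-decreasing for $u\le w$ and non-increasing for $u\ge w$. In this case $\int(\psi')^+\le\psi(w)\le J_i(w-V)$.

The combined bound is non-decreasing in $V$, and $V$ is stochastically smaller than $\bar W$. Take expectations and sum over $i$. $\Box$

\medskip
For $M,K\ge0$ and $R>0$ we will use the convex test function
\begin{equation}\label{eq-g}
g(v)=\int_{-\infty}^v\Big(1\wedge\frac{(r-M-K)^+}{R}\Big)dr,\qquad(v-M-K-R)^+\le g(v)\le v^+ .
\end{equation}
Put $\beta=d^2\E\zeta$ and $e(R)=d\,\E[\zeta\,(1\wedge(\zeta/R))]$. Note that $e(R)\to0$ as $R\to\infty$.

\begin{lem}\label{lem-drift}
Let $b\ge0$. Let the inputs be i.i.d. with law $x\in\cx$, or be drawn without replacement from an $n$-server state $x$. Then
\begin{multline*}
\E\sum_{l:\,W_{(l)}<\infty}\big[g(\Phi_{(l)}(\bW)-b)-g(W_{(l)}-b)\big]\\
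\le(\kappa(K)+\beta x_{b+M})\,\E[g'(W_1-b);\,W_1<\infty]+e(R).
\end{multline*}
\end{lem}

{\em Proof.} For $|\Delta|\le\zeta$ we have
\begin{equation}\label{eq-taylor}
g(v+\Delta)-g(v)\le g'(v)\Delta+\zeta\,(1\wedge(\zeta/R)).
\end{equation}
If $g'(W_i-b)>0$, then $W_i>b+M+K$. The increment of this input is then at most $J_i(K)+\zeta\sum_{k\ne i}\bI\{W_k>b+M\}$. Given such a $W_i$, each indicator has mean at most $x_{b+M}$ under either sampling scheme. Sum over $i$. $\Box$

\section{Asymptotic independence over a finite interval. Fluid sample paths}
\label{sec-fsp}

This section applies both to the original system, with proper initial states, and to the free system.

Start with one line at time $t$ and run time backwards. Each line meets jobs at rate $\alpha$. At a job the line takes a uniformly random position in the $d$-tuple, and $d-1$ new lines fill the other positions. At time $0$, give the lines i.i.d. workloads with law $x$. Then apply service and the jobs in forward time. Let $S_tx$ be the law of the workload of the first line at time $t$. We call $(S_tx,\ t\ge0)$ the {\em fluid sample path} from $x$. Conditioning on the last job met by the first line gives
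\begin{equation}\label{eq-fsp}
(S_tx)_w=e^{-\alpha t}x_{w+t}+\int_0^t\alpha e^{-\alpha r}Q_{w+r}(S_{t-r}x)\,dr .
\end{equation}
Here $w\ge0$ in the original system, and $w\in\R$ in the free system.

\begin{lem}\label{lem-finite}
For each $T$ there is $C_T<\infty$ such that, for all $n$, all deterministic initial states, all $t\le T$ and all $w$,
$$\E\big(x^n_w(t)-(S_tx^n(0))_w\big)^2\le C_T/n .$$
\end{lem}

{\em Proof.} Assume $n\ge2$, and label the servers in uniformly random order. Trace backwards from time $t$ the set of servers on which $(W_1^n(t),W_2^n(t))$ depends. Suppose this set currently has $m$ members. Jobs that contain a given member in a given position, and no other member, occur at a rate between $\lambda(1-Cm/n)$ and $\lambda$. Jobs that contain two or more members occur at rate at most $Cm^2/n$. Here $C$ depends only on $d$ and $\lambda$.

The exploration can therefore be coupled with two independent copies of the tree, so that the coupling fails at rate $O(m^2/n)$. Let $Z$ be the total number of lines in the two trees after time $T$. It comes from a branching process with bounded offspring, so $\E Z^2<\infty$. The failure probability is $O(T\,\E Z^2/n)$. The initial workloads are sampled without replacement in the system and with replacement in the trees, which adds at most $\E Z^2/n$.

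So the law of $(W_1^n(t),W_2^n(t))$ is within total variation distance $O(1/n)$ of the product of two copies of $S_tx^n(0)$. The lemma follows by expanding the square and using exchangeability. $\Box$

\begin{lem}\label{lem-barrier}
(i) Let $0<\delta<1$, and let $z\in\cx$ be a fixed point for the rate $\lambda/(1-\delta)$. If $b\ge0$ and $x_b\le z_\infty$, then $(S_tx)_w\le z_{w-(b-\delta t)^+}$ for all $t,w\ge0$.

(ii) Let $\delta>0$, and let $z$ be a free subsolution for the rate $\lambda/(1+\delta)$. If $x_w\ge z_{w-b}$ for all $w$, then in the free system $(S_tx)_w\ge z_{w-b-\delta t}$ for all $t\ge0$ and all $w$.
\end{lem}

{\em Proof.} (i) Put $b(t)=(b-\delta t)^+$ and $y_w(t)=z_{w-b(t)}$, so that $x\le y(0)$. We claim that $y(\cdot)$ satisfies \eqref{eq-fsp} with $\ge$ in place of equality. This is trivial if $w<b(t)$.

Otherwise, for $0\le r\le t$, the function $v(r)=w+t-r-b(r)$ is non-negative and has slope at most $-(1-\delta)$. Hence $f(r)=z_{v(r)}$ satisfies
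$$\frac{df}{dr}\ge\lambda H_{v(r)}(z)=\alpha\big(Q_{w+t-r}(y(r))-f(r)\big).$$
Multiplying by $e^{\alpha r}$ and integrating proves the claim. By Lemma~\ref{lem-flux}(i), $u(t)=\|(S_tx-y(t))^+\|$ then satisfies $u(t)\le\alpha d\int_0^tu(r)\,dr$. So $u=0$.

(ii) Take $b(t)=b+\delta t$. Now $v(r)$ has slope $-(1+\delta)$, and all the inequalities are reversed. $\Box$

\section{Fixed points}
\label{sec-fp}

\subsection{Minimal fixed points and the critical rate}

Define
$$(\ct x)_w=\int_0^\infty e^{-r}Q_{w+r/\alpha}(x)\,dr,\qquad w\ge0 .$$
The map $\ct$ is monotone in $x$ and in $\lambda$, and it preserves $x_\infty$. Also $-(\ct x)'=\alpha(Q(x)-\ct x)$. Since $\lambda H(x)=\alpha(Q(x)-x)$, the fixed points are exactly the solutions of $x=\ct x$, and every subsolution satisfies $y\le\ct y$.

We note two closure properties. If $y$ is a subsolution and $a\ge0$, then so is its left shift $(y_{w+a},\ w\ge0)$. Indeed, the shift is the law of $(W-a)^+\ge W-a$, and (A2), (A3) apply. Next, let $\lambda_k\to\lambda$. Any sequence of $\lambda_k$-subsolutions [fixed points] has a subsequence that converges locally uniformly to a $\lambda$-subsolution [fixed point]. This follows from the Lipschitz bound and Lemma~\ref{lem-flux}(iii), applied to the integrated form of \eqref{eq-fp}.

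For $\epsilon\in[0,1)$, put $y^0\equiv\epsilon$ and $y^{k+1}=\ct y^k$. This sequence is non-decreasing. Its members are subsolutions, because
$$-(y^{k+1})'=\alpha(Q(y^k)-y^{k+1})\le\lambda H(y^{k+1}).$$
The limit $x^{\lambda,\epsilon}\ge\epsilon$ is a fixed point, and it is non-decreasing in $\lambda$ and $\epsilon$. The element $x^\lambda\doteq x^{\lambda,0}$ lies below every $\lambda$-fixed point. It follows that
\begin{equation}\label{eq-left-cont}
x^\mu_w\uparrow x^\lambda_w\quad\mbox{as }\mu\uparrow\lambda,
\end{equation}
since the limit is a $\lambda$-fixed point that lies below $x^\lambda$. We define
$$\lambda_c=\sup\{\lambda:\ x^\lambda\mbox{ is proper}\}.$$

\begin{lem}\label{lem-lower}
For each $w\ge0$, $\liminf_{t\to\infty}\inf_x(S_tx)_w\ge x_w^\lambda$, where the infimum is over proper $x\in\cx$.
\end{lem}

{\em Proof.} Take $\epsilon=0$. Put $u_0=0$ and $u_{k+1}(t)=e^{-\alpha t}+d\int_0^t\alpha e^{-\alpha r}u_k(t-r)\,dr$. By \eqref{eq-fsp}, Lemma~\ref{lem-flux}(i) and induction, $y^k-S_tx\le u_k(t)$ for all $x$. For each $k$, $u_k(t)\to0$ as $t\to\infty$. $\Box$

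\begin{lem}\label{lem-tail}
Suppose $\lambda(\kappa(K)+\beta\eta)\le\theta<1$. If $y$ is a $\lambda$-subsolution with $y_M\le\eta$, then
$$y_{M+K+R}\le y_\infty+\frac{\lambda e(R)}{1-\theta}\qquad\mbox{for all }R>0.$$
\end{lem}

{\em Proof.} Let $I=\int_0^\infty g'(w)(-y'_w)\,dw$. Then $I\le\lambda\int_0^\infty g'(w)H_w(y)\,dw\le\theta I+\lambda e(R)$, by Lemma~\ref{lem-drift} with $b=0$. Also $I\ge y_{M+K+R}-y_\infty$. $\Box$

\begin{lem}\label{lem-fp-basic}
If $x$ is a proper $\lambda$-fixed point, then $x_0=\lambda\Psi_0(x)<1$, the function $x$ is strictly decreasing, and $\lambda\kappa\le1$. Moreover, $0<\lambda_c<\infty$.
\end{lem}

{\em Proof.} Integrating \eqref{eq-fp} gives $x_w=\lambda\Psi_w(x)$. Since $Q(x)$ is proper, $x_0=(\ct x)_0<1$. So $0$ is in the support of $x$, and $x$ is strictly decreasing and positive. By considering the event that exactly one input exceeds $w$, we get
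$$x_w=\lambda\Psi_w(x)\ge\lambda\kappa\,x_w(1-x_w)^{d-1}.$$
Divide by $x_w$ and let $w\to\infty$ to obtain $\lambda\kappa\le1$.

Since $\Psi_0(x)\ge s_{min}$, we have $\lambda_c\le1/s_{min}$. If $\lambda(\kappa(0)+\beta)<1$, apply Lemma~\ref{lem-tail} with $\eta=1$ and $M=K=0$ to the iterates $y^k$ for $\epsilon=0$. It shows that $x^\lambda$ is proper, so $\lambda_c>0$. $\Box$

In particular, for every $\lambda<\lambda_c$ the fixed point $x^\lambda$ is proper and $\lambda\kappa<1$.

\subsection{Uniqueness and continuity}

\begin{lem}\label{lem-compare}
Let $\lambda\kappa<1$. If $x$ is a proper $\lambda$-fixed point and $y$ is a proper $\lambda$-subsolution, then $y\le x$. In particular, there is at most one proper $\lambda$-fixed point.
\end{lem}

{\em Proof.} Choose $M$ and $\theta<1$ such that $\lambda\hat\kappa_w(x\vee y)\le\theta$ for $w\ge M$. For $a\ge0$, write $y^{[a]}_w=y_{w+a}$, $w\ge0$. We first show that
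\begin{equation}\label{eq-local}
y^{[a]}\le x\mbox{ on }[0,M]\quad\mbox{implies}\quad y^{[a]}\le x\mbox{ on }[0,\infty).
\end{equation}
The element $z=x\vee y^{[a]}$ is a proper subsolution, so $z_w\le\lambda\Psi_w(z)$. By Lemma~\ref{lem-psi}, $z_w-x_w\le\theta\|z-x\|$ for $w\ge M$. If also $z=x$ on $[0,M]$, this forces $z=x$.

For large $a$ we have $y_a\le x_M$, and then $y^{[a]}\le x$ by \eqref{eq-local}. Let $a$ be the smallest non-negative number with $y^{[a]}\le x$, and suppose $a>0$. Put $Z_w=x_w-y_{w+a}\ge0$ for $w\in\R$. We claim that $Z_w>0$ for all $w\ge0$.

Take i.i.d. pairs $(X_i,Y_i)$, $i\le d$, such that $Y_i\le X_i$, $X_i$ has law $x$, and $Y_i+a$ has law $y$. From $x=\ct x$ and $y\le\ct y$ we get, for $w\ge0$,
\begin{equation}\label{eq-strict}
Z_w\ge\frac1d\int_w^\infty\alpha e^{-\alpha(u-w)}\,\pr\{\Phi_{(d)}({\bf Y})\le u<\Phi_{(d)}({\bf X})\}\,du .
\end{equation}
Suppose $Z_v>0$. Then, with positive probability, $\chi\ge h$ and $Y_i\le v<X_i$ for all $i$. On this event $\Phi_{(d)}({\bf Y})\le v+\chi<\Phi_{(d)}({\bf X})$. So \eqref{eq-strict} gives $Z_w>0$ for $0\le w\le v+h$.

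To start the induction, note that $Z_v\to1-y_a\ge1-x_0>0$ as $v\uparrow0$. Here we use that $y$ is continuous at $a>0$. This proves the claim.

By continuity, $Z$ is bounded away from $0$ on $[0,M]$. So the hypothesis of \eqref{eq-local} holds for a slightly smaller $a$, which is a contradiction. Hence $a=0$. $\Box$

\begin{lem}\label{lem-cont}
Suppose $x^\lambda$ is proper and $\lambda\kappa<1$. Then $x^\mu$ is proper for all $\mu$ near $\lambda$, and
$$\|x^{\mu,\epsilon}-x^\lambda\|\to0\quad\mbox{as }(\mu,\epsilon)\to(\lambda,0).$$
\end{lem}

{\em Proof.} Choose $K$, $\eta>0$ and $\theta<1$ such that $\mu(\kappa(K)+\beta\eta)\le\theta$ for $\mu$ near $\lambda$. Choose $M$ with $x^\lambda_M<\eta$. We claim that, for $(\mu,\epsilon)$ close enough to $(\lambda,0)$, every $\mu$-subsolution $y$ with $y_\infty=\epsilon$ has $y_M\le\eta$.

If not, there are $\mu_k\to\lambda$ and $\mu_k$-subsolutions $z^k$ with $z^k_\infty\to0$ and $z^k_M>\eta$. After a left shift we may assume that $z^k_M=\eta$. A limit point $z$ is a $\lambda$-subsolution with $z_M=\eta>x^\lambda_M$. It is proper, by Lemma~\ref{lem-tail} applied to each $z^k$. This contradicts Lemma~\ref{lem-compare}.

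Apply the claim and Lemma~\ref{lem-tail} to the iterates that define $x^{\mu,\epsilon}$. In the limit we get
$$x^{\mu,\epsilon}_{M+K+R}\le\epsilon+\frac{\mu e(R)}{1-\theta},\qquad R>0.$$
Thus $x^\mu$ is proper. Also, every limit point of $x^{\mu,\epsilon}$ is a proper $\lambda$-fixed point, and so it equals $x^\lambda$. The convergence is uniform because the functions are monotone and the limit is proper. $\Box$

By the definition of $\lambda_c$, Lemma~\ref{lem-cont} implies that
\begin{equation}\label{eq-critical}
\mbox{either }\lambda_c\kappa=1,\mbox{ or }x^{\lambda_c}\mbox{ is not proper.}
\end{equation}

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof-main}

\subsection{The sub-critical case}

Let $\lambda<\lambda_c$. Extend the job process to all $t\in\R$, and start the system empty at time $-r$. By Lemma~\ref{lem-monotone}, the ordered workloads at time $0$ increase with $r$ to a limit in $[0,\infty]^n$. Let $\bar x^n\in\cx$ be the empirical law of this limit.

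\begin{lem}\label{lem-tight}
For every $\epsilon>0$, $\lim_{b\to\infty}\limsup_{n\to\infty}\pr\{\bar x^n_b>\epsilon\}=0$.
\end{lem}

{\em Proof.} Choose $\delta\in(0,1)$ with $\mu=\lambda/(1-\delta)<\lambda_c$. Choose $K$ and $\eta>0$ with $\mu(\kappa(K)+\beta\eta)<1$. By Lemma~\ref{lem-cont}, there is $M$ such that $x^{\mu,\epsilon}_M\le\eta$ for all small $\epsilon$. It suffices to consider such $\epsilon$. For an $n$-server state $x$, define
$$V(x)=\min_{b\ge0}\Big[\epsilon b+\int_b^\infty x_w\,dw\Big].$$
The minimum is attained at $q(x)=\min\{b\ge0:\ x_b\le\epsilon\}$.

Start the system from $x$. Put $q=q(x)$, $b(t)=(q-\delta t)^+$, and
$$G(t)=\frac1n\sum_ig(W^n_i(t)-b(t)),\qquad I(t)=\frac1n\sum_ig'(W^n_i(t)-b(t))\in[0,1].$$
Every server that contributes to $I(t)$ is busy. So between jobs $G$ decreases at rate at least $(1-\delta)I(t)$. By Lemma~\ref{lem-drift}, the total drift of $G$ is at most
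$$\big[\lambda\kappa(K)+\lambda\beta x^n_{b(t)+M}(t)-(1-\delta)\big]I(t)+\lambda e(R)
\le\lambda\beta\big(x^n_{b(t)+M}(t)-\eta\big)^++\lambda e(R).$$
Lemma~\ref{lem-barrier}(i), with $z=x^{\mu,\epsilon}$, gives $(S_tx)_{b(t)+M}\le\eta$ for all $t$. Hence, by Lemma~\ref{lem-finite},
$$\E G(T)\le G(0)+T\omega,\qquad\omega\doteq\lambda e(R)+\lambda\beta\sqrt{C_T/n}.$$
By \eqref{eq-g}, $G(0)\le V(x)-\epsilon q$ and $V(x^n(T))\le\epsilon(b(T)+M+K+R)+G(T)$. Therefore
\begin{equation}\label{eq-foster}
\E V(x^n(T))-V(x)\le-\epsilon\,(q(x)\wedge\delta T)+\epsilon(M+K+R)+T\omega .
\end{equation}

Now start from the empty state, and average \eqref{eq-foster} over the times $0,T,2T,\ldots$. The function $V$ is non-negative, and it is zero initially. Also $q(x)>\delta T$ whenever $x_{\delta T}>\epsilon$. Since $\pr\{x^n_{\delta T}(t)>\epsilon\}$ increases to $\pr\{\bar x^n_{\delta T}>\epsilon\}$, we obtain
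$$\pr\{\bar x^n_{\delta T}>\epsilon\}\le\frac{M+K+R}{\delta T}+\frac{\omega}{\epsilon\delta}.$$
Let $n\to\infty$, then $T\to\infty$, and then $R\to\infty$. $\Box$

\begin{lem}\label{lem-stable}
For all large $n$ the system is stable, and $x^n(\infty)$ has the law of $\bar x^n$.
\end{lem}

{\em Proof.} Over a finite time interval, each ordered workload changes by at most the length of the interval plus the sum of the $\zeta$'s of the arriving jobs. So the fraction $\bar x^n_\infty$ of infinite limits is invariant under time shifts of the job process. By ergodicity it equals a constant $a_n$ a.s. Lemma~\ref{lem-tight} gives $a_n\to0$. Fix $K$ with $\lambda\kappa(K)<1$, and let $n$ be so large that $\lambda(\kappa(K)+\beta a_n)<1$.

Start from the empty state, and use the drift bound for $G$ with $b(t)\equiv0$ and arbitrary $M$ and $R$. Since $G(t)\ge0=G(0)$,
$$\frac1t\int_0^t\E\big[(1-\lambda\kappa(K)-\lambda\beta x^n_M(r))\,I(r)\big]\,dr\le\lambda e(R).$$
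As $r\to\infty$, the pair $(x^n_M(r),I(r))$ converges in law to the corresponding pair for $\bar x^n$, with $g'(\infty)=1$. Both entries of that pair tend to $a_n$ as $M\to\infty$. Letting $t\to\infty$ and then $M\to\infty$, we get
$$(1-\lambda\kappa(K)-\lambda\beta a_n)\,a_n\le\lambda e(R).$$
Letting $R\to\infty$ shows that $a_n=0$.

So the process started empty is tight. A state with all workloads at most $b$ is empty $b$ time units later with probability at least $e^{-\lambda nb}$. Hence the probability of being empty stays bounded away from $0$. By the renewal theorem, the mean return time is finite. Its infinitely many idle periods are i.i.d. exponential, so a.s. some of them are longer than $b$. By Lemma~\ref{lem-monotone}, a process with initial workloads at most $b$ empties during such a period. This proves stability. The stationary law is the limiting law from the empty state, which is the law of $\bar x^n$. $\Box$

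\medskip
We can now prove part (i). The properties of $x^\lambda$ are given by Lemmas~\ref{lem-fp-basic}--\ref{lem-cont}. Fix $w\ge0$ and $\eta>0$, and make the following choices.
\begin{itemize}
\item By Lemma~\ref{lem-cont}, choose $\delta,\epsilon>0$ with $x^{\lambda/(1-\delta),\epsilon}\le x^\lambda+\eta$.
\item By Lemmas~\ref{lem-tight} and \ref{lem-stable}, choose $b$ with $\limsup_n\pr\{x^n_b(\infty)>\epsilon\}\le\eta$.
\item By Lemmas~\ref{lem-barrier}(i) and \ref{lem-lower}, choose $T\ge b/\delta$ such that $|(S_Tx)_w-x^\lambda_w|\le\eta$ for all proper $x$ with $x_b\le\epsilon$.
\end{itemize}
Apply Lemma~\ref{lem-finite} to the stationary process, conditionally on $x^n(0)$. It gives
$$\limsup_n\pr\{|x^n_w(\infty)-x^\lambda_w|>2\eta\}\le\eta.$$
Thus $x^n_w(\infty)\to x^\lambda_w$ in probability for each $w\ge0$. The convergence is uniform in $w$, because the functions are monotone and $x^\lambda$ is continuous and proper. $\Box$

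\subsection{The super-critical case}

Let $\lambda>\lambda_c$. We will show that, for all large $n$, the free system started with all workloads at $0$ satisfies
\begin{equation}\label{eq-escape}
\limsup_{t\to\infty}\ t^{-1}\,\E\max_iW^n_i(t)>0 .
\end{equation}
By Lemma~\ref{lem-monotone}, the original system then satisfies \eqref{eq-escape} as well. This rules out stability. Indeed, in a stable system $t^{-1}\max_iW_i^n(t)\to0$ in probability. These variables are uniformly integrable for $t\ge1$, being bounded by $t^{-1}$ times the sum of the $\zeta$'s of the jobs in $[0,t]$.

The top rank appears in position $i$ of a job at rate $\lambda$, and then the largest workload grows by at least $J_i$. So \eqref{eq-escape} holds if $\lambda\kappa>1$. We may therefore assume that $\lambda_c\kappa<1$. Then $x^{\lambda_c}_\infty>0$, by \eqref{eq-critical}.

We need the counterpart of $J_i(K)$ for a server that lags behind. Let $A\subset\{1,\ldots,d\}\setminus\{i\}$. Put input $i$ at $0$, the inputs in $A$ at $K\ge0$, and the others at $-\infty$. Let $J_{i,A}(K)\in[0,\zeta]$ be the increment of the lowest finite input. It increases with $K$ to a limit $J_{i,A}(\infty)$.

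Suppose now that input $i$ is finite, that the inputs in $A$ exceed it by at least $K$, and that the others are $-\infty$. By (A2) and (A3), the increment of the lowest finite input then lies in $[J_{i,A}(K),J_{i,A}(\infty)]$. For $K\le\infty$, put
$$\Gamma_K(p,r)=\sum_i\sum_Ap^{|A|}\,r^{d-1-|A|}\,\E J_{i,A}(K).$$

\begin{lem}\label{lem-wave}
There is a free $\lambda_c$-fixed point $y$ with $a\doteq y_{-\infty}>0$. The function $H(y)$ is bounded away from $0$ on compact sets, and $\lambda_c\Gamma_\infty(a,1-a)\ge1$.
\end{lem}

{\em Proof.} Choose $K$ and $0<\eta<x^{\lambda_c}_\infty$ with $\lambda_c(\kappa(K)+\beta\eta)<1$. For $\mu<\lambda_c$ close to $\lambda_c$, define $b_\mu$ by $x^\mu_{b_\mu}=\eta$. By \eqref{eq-left-cont}, $b_\mu\to\infty$ as $\mu\uparrow\lambda_c$. Along a subsequence, $x^\mu_{b_\mu+w}\to y_w$ locally uniformly on $\R$. Then $y_0=\eta$, and $y_\infty=0$ by Lemma~\ref{lem-tail} with $M=b_\mu$. By Lemma~\ref{lem-flux}(iii), $y$ is a free $\lambda_c$-fixed point.

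Let $m_w=a-y_w$ be the mass of $(-\infty,w]$. We have $m'=\lambda_cH(y)\le\lambda_cd\,m$, and $m$ is not identically $0$. Hence $m_w>0$ for all $w$. So the finite part of the support is unbounded below, and $y$ is strictly decreasing on $\R$. Lemma~\ref{lem-flux}(iv) now gives the lower bound on $H(y)$.

Finally, $\int_{-\infty}^wH_v(y)\,dv$ is at most the mean total increment of the inputs that lie in $(-\infty,w]$. Separate the event that there is exactly one such input. This gives
$$m_w\le\lambda_c\big[\Gamma_\infty(a,1-a)\,m_w+\beta m_w^2\big].$$
Divide by $m_w$ and let $w\to-\infty$. $\Box$

\medskip
Fix $\mu\in(\lambda_c,\lambda)$ with $\mu\kappa<1$. By Lemma~\ref{lem-wave}, we can fix $K<\infty$ and $0<\epsilon<a/5$ such that
\begin{equation}\label{eq-choice}
\mu\,\Gamma_K(a-5\epsilon,1-a)>1,\qquad\nu\doteq\lambda_c(1-2\epsilon/a)^{1-d}<\mu .
\end{equation}

\begin{lem}\label{lem-sub}
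There is a free $\mu$-subsolution $z$ with $z_{-\infty}=a-\epsilon$ and $z_0=0$.
\end{lem}

{\em Proof.} We build a left tail, cut off the right tail of $y$, and glue the two pieces.

{\em Left tail.} For $\gamma>0$, put $\tilde y_w=(a-\epsilon-e^{\gamma w})^+$. Take $\gamma$ so small that $e^{\gamma K}\le4/3$. If $\tilde y_w\ge a-4\epsilon$, then $\tilde y_{w+K}\ge a-5\epsilon$. Level $w$ is crossed if input $i$ lies in $(w-J_{i,A}(K),w]$, the inputs in $A$ exceed $w+K$, and the others are $-\infty$. These events are disjoint, so for such $w$
$$H_w(\tilde y)\ge e^{\gamma w}\sum_i\sum_A(a-5\epsilon)^{|A|}(1-a)^{d-1-|A|}\,\E\big[1-e^{-\gamma J_{i,A}(K)}\big].$$
By \eqref{eq-choice}, for small $\gamma$ the right side is at least $\gamma e^{\gamma w}/\mu$. Fix such a $\gamma$. Then
\begin{equation}\label{eq-left}
-\tilde y'_w\le\mu H_w(\tilde y)\quad\mbox{wherever }\tilde y_w\ge a-4\epsilon.
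\end{equation}
Define $B>0$ by $\tilde y_{-B}=a-2\epsilon$.

{\em Right tail.} Let $\hat y=(1-2\epsilon/a)y$, so that $\hat y_{-\infty}=a-2\epsilon$. After translating $y$, we may assume that $\hat y_0\ge a-3\epsilon$. A sample from $\hat y$ is a sample from $y$ that is sent to $-\infty$ with probability $2\epsilon/a$. Hence $H(\hat y)\ge(1-2\epsilon/a)^dH(y)$, and the density $f=-\hat y'$ satisfies $f\le\nu H(\hat y)$.

For a function $0\le\varphi\le f$, write $|\varphi|=\int\varphi$. Let $\hat y^\varphi$ be the free state with density $f-\varphi$ on $\R$ and with the remaining mass at $-\infty$. Counting only the jobs none of whose inputs has been moved, we get
\begin{equation}\label{eq-L}
H(\hat y^\varphi)\ge H(\hat y)-\cl\varphi,\qquad(\cl\varphi)_w\doteq\sum_i\int\varphi_u\,\E[D_w\,|\,W_i=u]\,du\le d^2|\varphi|.
\end{equation}
Here the inputs other than $W_i$ have law $\hat y$.

Choose $L>0$ with $\theta\doteq\mu\hat\kappa_L(\hat y)<1$. Suppose input $i$ equals $u\ge L$, and let $V$ be the maximum of the others. The work placed above $L$ is at most $d\zeta$, and it is at most $J_i(L-V)$ when $V+\zeta\le L$. So if $\varphi$ is supported on $[L,\infty)$, then $\mu\int_L^\infty\cl\varphi\le\theta|\varphi|$.

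For $c>L$, define
$$\varphi^0=f\,\bI_{[c,\infty)},\qquad\varphi^{k+1}=f\wedge\big(\varphi^0+\mu\,\bI_{[L,\infty)}\,\cl\varphi^k\big).$$
These functions increase to a limit $\varphi$ that solves the same recursion, and $|\varphi|\le\hat y_c/(1-\theta)$. The state $\hat y^\varphi$ vanishes on $[c,\infty)$.

At each $w\ge L$, either $\varphi_w=f_w$ or $\varphi_w\ge\mu(\cl\varphi)_w$. In both cases
\begin{equation}\label{eq-right}
f_w-\varphi_w\le\mu H_w(\hat y^\varphi),
\end{equation}
trivially in the first case and by \eqref{eq-L} in the second. Take $c$ so large that $|\varphi|\le\epsilon$ and $\mu d^2|\varphi|\le(\mu-\nu)\inf_{[-B,L]}H(\hat y)$. Then, again by \eqref{eq-L}, inequality \eqref{eq-right} holds on all of $[-B,\infty)$.

{\em Gluing.} Consider $\tilde y\vee\hat y^\varphi$. If $\tilde y_w>\hat y^\varphi_w$, then $w<0$, so $\tilde y_w>\hat y^\varphi_0\ge a-4\epsilon$, and \eqref{eq-left} applies. If $\tilde y_w\le\hat y^\varphi_w$, then $\tilde y_w\le a-2\epsilon$, so $w\ge-B$, and \eqref{eq-right} applies. The maximum is therefore a free $\mu$-subsolution. Shifting it to the left by $c$ gives $z$. $\Box$

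\medskip
We now prove \eqref{eq-escape}. By Lemma~\ref{lem-monotone}, it suffices to treat the free system in which $\lceil an\rceil$ workloads start at $0$ and the others are $-\infty$. The sums below run over the finite workloads. For a state $x$ of this system, define
$$U(x)=\max_{b\in\R}\Big[\epsilon b-\frac1n\sum_i(b-W^n_i)^+\Big],$$
and let $q$ be a maximizer. We have $q\le\max_iW^n_i$, so $U(x)\le\epsilon\max_iW^n_i$. At most $\epsilon n$ finite workloads lie strictly below $q$. Hence $x_w\ge a-\epsilon$ for $w<q$, and so $x_w\ge z_{w-q}$ for all $w$.

Start the system from $x$. Put $\delta=\lambda/\mu-1$ and $b(t)=q+\delta t$. Choose $M\ge0$ with $z_{-M}\ge a-5\epsilon$. By Lemma~\ref{lem-barrier}(ii), $(S_tx)_{b(t)-M}\ge a-5\epsilon$ for all $t$. Let
$$G(t)=\frac1n\sum_ig(b(t)-W^n_i(t)),\qquad I(t)=\frac1n\sum_ig'(b(t)-W^n_i(t))\in[0,1].$$

Between jobs $G$ grows at rate $(1+\delta)I(t)$. A server that contributes to $I(t)$ lies below $b(t)-M-K$. Suppose it is selected in position $i$, the inputs in $A$ exceed $b(t)-M$, and the others are $-\infty$. Then its increment is at least $J_{i,A}(K)$. The conditional probability of this pattern is $(x^n_{b(t)-M}(t))^{|A|}(1-a)^{d-1-|A|}+O(1/n)$. By \eqref{eq-taylor}, the drift of $G$ is at most
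$$\big[1+\delta-\lambda\Gamma_K(x^n_{b(t)-M}(t),1-a)\big]I(t)+\lambda e(R)+C/n ,$$
where $C$ does not depend on $n$, $R$ or the state.

By \eqref{eq-choice}, $\lambda\Gamma_K(a-5\epsilon,1-a)>1+\delta$. Since $\Gamma_K$ is non-decreasing and Lipschitz, the bracket is at most a constant times $(a-5\epsilon-x^n_{b(t)-M}(t))^+$. Lemma~\ref{lem-finite} now gives
$$\E G(T)\le G(0)+T\lambda e(R)+C'_T/\sqrt n ,$$
with $C'_T$ independent of $n$ and $x$. By \eqref{eq-g}, $G(0)\le\epsilon q-U(x)$ and $U(x^n(T))\ge\epsilon(b(T)-M-K-R)-G(T)$. Therefore
$$\E U(x^n(T))-U(x)\ge(\epsilon\delta-\lambda e(R))\,T-\epsilon(M+K+R)-C'_T/\sqrt n .$$
Choose $R$ with $\lambda e(R)<\epsilon\delta$, then take $T$ large, and then $n$ large. The right side is then at least $1$, for every $x$. Since $U=0$ initially, $\epsilon\,\E\max_iW_i^n(kT)\ge k$ for all $k$. This proves \eqref{eq-escape} and part (ii). $\Box$

\medskip
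{\em Proof of Corollary~\ref{cor-speed}.} By Lemma~\ref{lem-monotone}, the expected maximum is subadditive in $t$, so $v_n$ exists. In the free system with arrival rate $\lambda n$, the left side of \eqref{eq-escape} equals $\lambda v_n-1$. If $\lambda>\lambda_c$, this is positive for large $n$. If $\lambda<\lambda_c$, it is at most $0$ for large $n$, because the free system is dominated by the stable original system. $\Box$

\section{Proof of Theorem~\ref{thm-frl}}
\label{sec-proof-frl}

The specific form of the standard classes enters only through the next lemma.

\begin{lem}\label{lem-pref}
For each standard class $j$ there are numbers $\gamma^j_1,\ldots,\gamma^j_{d_j}\ge0$ with the following property. Let the $d_j$ inputs form a lower group of size $m\in\{0,\ldots,d_j\}$ and an upper group, with every upper input exceeding every lower input by more than $K$. Then the mean work given to the lower group is at least $m\gamma^j_m-o(1)$. The mean work given to the upper group is at most $(d_j-m)\gamma^j_{m+1}+o(1)$. The bound for an empty group is read as $0$, and $o(1)\to0$ as $K\to\infty$, uniformly in the inputs.
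\end{lem}

{\em Proof.} The event $\{\zeta>K\}$ changes the means by at most $d\,\E[\zeta;\zeta>K]$, computed for class $j$. So we consider $\zeta\le K$.

For a least-load or water-filling job, the lower group receives exactly the first $m\wedge k_j$ components. Their total mean is $(m\wedge k_j)\E\xi_1\ge m\,k_j\E\xi_1/d_j$, and the upper group receives the rest. Take $\gamma^j_m=k_j\E\xi_1/d_j$ for all $m$.

For a c.o.c. job, server $i$ receives at most $\xi_i$. If $m\le k_j$, each lower server receives its whole component. If $m\ge k_j$, the upper servers receive nothing. Take $\gamma^j_m=\E\xi_1\,\bI\{m\le k_j\}$. $\Box$

\medskip
Continuity of $x_0^\lambda$ is part of Theorem~\ref{thm-main}. Also $x_0^\lambda\le\lambda d\,\E\zeta\to0$ as $\lambda\to0$. For strict monotonicity, use the formula
$$x_0^\lambda=\int_0^\infty e^{-r}Q_{r/(\lambda d)}(x^\lambda)\,dr .$$
The function $Q_w(x^\lambda)$ is non-decreasing in $\lambda$. In $w$ it is non-increasing, positive, and tends to $0$. Hence the integral is strictly increasing in $\lambda$.

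By \eqref{eq-left-cont}, it remains to show that $x=x^{\lambda_c}$ has $x_0=1$. Suppose $x_0<1$, and put $a=x_\infty<1$.

Assume first that $a=0$. Lemma~\ref{lem-pref}, with $m=d_j-1$ and with $m=d_j$, gives
$$\kappa\le\sum_j\pi_jd_j\gamma^j_{d_j}\le\Psi_0(x).$$
So $x$ is proper and $\lambda_c\kappa\le x_0<1$. This contradicts \eqref{eq-critical}.

Now let $0<a<1$. For $\lambda<\lambda_c$, take inputs with law $x^\lambda$. Let $I^+$ be the mean work given to the servers with workloads above $2K$, and let $I^-$ be the mean work given to the others. By \eqref{eq-fp}, for every $R>0$,
\begin{equation}\label{eq-balance}
x^\lambda_0=\lambda(I^++I^-),\qquad
x^\lambda_{2K+R}=\lambda\Psi_{2K+R}(x^\lambda)\le\lambda I^++\lambda d\,\E(\zeta-R)^+ .
\end{equation}

Let $\lambda\uparrow\lambda_c$ and then $K\to\infty$. Below, $\liminf$ and $\limsup$ refer to this iterated limit. The probability that some input lies in $(K,2K]$ tends to $0$. For a class $j$ job, the number of its $d_j$ inputs above $2K$ converges in law to Binomial$(d_j,a)$. Let $N_j$ be Binomial$(d_j-1,a)$, and put $c=\sum_j\pi_jd_j\,\E\gamma^j_{d_j-N_j}$. Lemma~\ref{lem-pref} and the identity $k\binom{d_j}{k}=d_j\binom{d_j-1}{k-1}$ give
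$$\limsup I^+\le ac,\qquad\liminf I^-\ge(1-a)c .$$
The second relation in \eqref{eq-balance}, with $R\to\infty$ taken last, gives $\lambda_c\liminf I^+\ge a$. Hence $\lambda_cc\ge1$. The first relation then gives $x_0\ge a+(1-a)\lambda_cc\ge1$, which is a contradiction. $\Box$

\section{Proof of Theorem~\ref{thm-rate}}
\label{sec-proof-rate}

Besides (A1)--(A4) and $\lambda<\lambda_c$, we use two properties of least-load and water-filling jobs:
\begin{equation}\label{eq-two}
\E\sum_i(\Phi_i(\bw)-w_i)=s,\qquad\Phi_{(l)}(\bw)\wedge v=\Phi_{(l)}(\bw\wedge v)\wedge v\quad\mbox{for all }v.
\end{equation}
The first is work conservation. The second says that the ordered outputs truncated at $v$ depend only on the inputs truncated at $v$. For least-load jobs this is immediate. For water-filling jobs it holds step by step, because the truncated water level $L\wedge v$ depends only on the truncated workloads.

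Extend $\Psi$ to all of $\cx$ by $\Psi_w(x)=s-\int_0^wH_r(x)\,dr$. By \eqref{eq-two},
$$\Psi_w(x)=\E\sum_l\big(\Phi_{(l)}(\bW\wedge w)-w\big)^+\in[0,s].$$
If one input is raised by $\Delta$, no ordered output decreases, and the mean of their sum increases by exactly $\Delta$. So, after averaging over $\Phi$, the sum above has slope in $[0,1]$ in each input on $[0,w]$, and it is constant beyond $w$. Changing the input laws one at a time, we get
\begin{equation}\label{eq-volterra}
\Psi_w(x)-\Psi_w(y)\le d\int_0^w(x_r-y_r)^+dr .
\end{equation}

\begin{lem}\label{lem-family}
For each $u\in[-\rho,1-\rho]$, the equation $z=(u+\lambda\Psi(z))^+$ has a unique solution $z^u\in\cx$. We have $z^{-\rho}\equiv0$, $z^0=x^\lambda$ and $z^{1-\rho}\equiv1$. For $u_1<u_2$,
$$0\le z^{u_2}_w-z^{u_1}_w\le(u_2-u_1)e^{\alpha w},\qquad\mbox{and}\qquad z^{u_2}_w-z^{u_1}_w\ge u_2-u_1\ \mbox{ if }z^{u_1}_w>0.$$
\end{lem}

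{\em Proof.} The right side of the equation is a monotone map of $\cx$ into itself. Its iterates from $0$ increase to a solution, by \eqref{eq-volterra}. For any solutions with parameters $u_1$ and $u_2$, \eqref{eq-volterra} and Gronwall's inequality give $(z^{u_2}_w-z^{u_1}_w)^+\le(u_2-u_1)^+e^{\alpha w}$. This proves uniqueness and the first pair of bounds. The last bound follows from the monotonicity of $\Psi$. The three special solutions are checked by substitution. $\Box$

Each $z^u$ is $\alpha$-Lipschitz, and $-(z^u)'=\lambda H(z^u)$ wherever $z^u>0$. For $u\ge0$ this is the whole half-line.

For $p\in[0,1]$ and $r\ge0$, define the entropy
$$F_r(p)=\int_0^{1-\rho}(p-z^u_r)^+du+\int_{-\rho}^0(z^u_r-p)^+du .$$
The upper bound in Lemma~\ref{lem-family} shows that the integrand is at least $|p-x^\lambda_r|-|u|e^{\alpha r}$ when $u$ has the sign of $p-x^\lambda_r$. It also shows that $(p-x^\lambda_r)e^{-\alpha r}\in[-\rho,1-\rho]$. Hence
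\begin{equation}\label{eq-F}
\tfrac12e^{-\alpha r}(p-x^\lambda_r)^2\le F_r(p)\le|p-x^\lambda_r| .
\end{equation}

Put $\sigma^u_r(p)=\bI\{z^u_r\le p\}-\bI\{u<0\}$. From now on, integrals in $u$ are over $[-\rho,1-\rho]$. For each $p$ and a.e. $r$,
$$\partial_rF_r(p)=\lambda\int\sigma^u_r(p)\,H_r(z^u)\,du .$$
The right derivative of $F_r$ in $p$ is $\int\sigma^u_r(p)\,du\in[-1,1]$. By the last bound in Lemma~\ref{lem-family}, it is $1$-Lipschitz in $p$. So, for $0\le\Delta\le1-p$,
$$F_r(p+\Delta)-F_r(p)\le\Delta\int\sigma^u_r(p)\,du+\Delta^2/2 .$$

Write $x=x^n(\infty)$ and $\phi(r)=\E F_r(x_r)$. Let $H^n_r(x)$ be the mean of $D_r$ when the inputs are drawn from $x$ without replacement. A sample with replacement contains a repetition with probability at most $d(d-1)/(2n)$, and the mean work is $s$ for all inputs. Therefore
\begin{equation}\label{eq-sampling}
\int_0^\infty H^n_r(x)\,dr=s,\qquad\int_0^\infty|H^n_r(x)-H_r(x)|\,dr\le\frac{s\,d(d-1)}{n}.
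\end{equation}

Fix $v>w$. In the stationary system, the process $x^n_{v-t}(t)$, $0\le t\le v-w$, is constant between jobs. At a job it increases by $D_{v-t}/n$. Apply Dynkin's formula to $F_{v-t}(x^n_{v-t}(t))$, and use $D_r^2\le d\,D_r$ together with \eqref{eq-sampling}. We obtain
\begin{align}
\phi(w)-\phi(v)&\le\lambda\,\E\int_w^v\Big[\int\sigma^u_r(x_r)\big(H^n_r(x)-H_r(z^u)\big)\,du+\frac{d}{2n}H^n_r(x)\Big]dr\nonumber\\
&\le\lambda\,\E\int\!\!\int_w^v\sigma^u_r(x_r)\big(H_r(x)-H_r(z^u)\big)\,dr\,du+\frac{\rho d^2}{n}.\label{eq-entropy}
\end{align}

Let $u>0$. By Lemma~\ref{lem-flux}(ii), the last integrand is at most $H_r(x\vee z^u)-H_r(z^u)$, both where $x_r\ge z^u_r$ and where $x_r<z^u_r$. So its integral over $[w,v]$ is at most
$$\big[\Psi_w(x\vee z^u)-\Psi_w(z^u)\big]-\big[\Psi_v(x\vee z^u)-\Psi_v(z^u)\big]\le d\int_0^w(x_r-z^u_r)^+dr .$$
Here we used \eqref{eq-volterra} for the first bracket and the monotonicity of $\Psi$ for the second. For $u<0$ the integrand is at most $H_r(z^u)-H_r(x\wedge z^u)$. In the same way, its integral is at most $d\int_0^w(z^u_r-x_r)^+dr$.

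Substituting these bounds in \eqref{eq-entropy} gives
$$\phi(w)\le\phi(v)+\frac{\rho d^2}{n}+\alpha\int_0^w\phi(r)\,dr .$$
By \eqref{eq-F}, $\phi(v)\le\E x_v+x^\lambda_v\to0$ as $v\to\infty$. Gronwall's inequality then yields $\phi(w)\le\rho d^2e^{\alpha w}/n$. Together with the lower bound in \eqref{eq-F}, this proves \eqref{eq-rate}.

For \eqref{eq-rate2}, compare sampling with and without replacement. The joint probability differs from $\E\prod_ix_{w_i}$ by at most $\binom m2/n$. Now expand the product around the means $\E x_{w_i}=\pr\{W_i^n(\infty)>w_i\}$. The linear terms have mean zero. The remainder is at most $\sum_{i<k}|x_{w_i}-\E x_{w_i}|\,|x_{w_k}-\E x_{w_k}|$ in absolute value. The Cauchy--Schwarz inequality and \eqref{eq-rate} complete the proof. $\Box$

\end{document}
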